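\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=3.2cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\bigp}{\mathsf{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Comp}{\mathrm{Comp}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Simple free modules of every rank]{Simple free modules of every rank over generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopes and Nilsson proved that a generalized Weyl algebra $R(\sigma,a)$ has simple $R$-free modules of every finite rank when $R$ is a $\sigma$-simple PID and $a$ is not a unit. We remove both the PID and the nonunit hypothesis for all infinite-dimensional affine domains, and more generally whenever the fraction field of $R$ is finitely generated and transcendental over the ground field: such modules exist in every rank if and only if $R$ is $\sigma$-simple. We also show that the corresponding statement for all noetherian domains is false. It fails for a PID with $a=1$, and for a regular two-dimensional UFD with $a$ prime.
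\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A generalized Weyl algebra (GWA) $R(\sigma,a)$, in the sense of Bavula \cite{B92}, is built from a ring $R$, an automorphism $\sigma$ and a central element $a$. The first Weyl algebra, the minimal primitive quotients of $U(\mathfrak{sl}_2)$ and all skew Laurent rings arise in this way. The base ring plays the part of a Cartan subalgebra, so the modules which are free over $R$ are the counterparts of the Cartan-free modules of Lie theory.

Cartan-free modules of rank one in type $A$ were classified by Nilsson \cite{N15}. For $\mathfrak{sl}_2$, simple ones of every finite rank were constructed by Plaza Mart\'in and Tejero Prieto \cite{MP17}. More recently, Grantcharov, Nguyen and Zhao \cite{GNZ1,GNZ2} obtained further families and simplicity criteria, and Mazorchuk and Xu \cite{MX} classified the simple torsion-free modules of rank $n$ which admit a $\Z/n\Z$-grading. In these works on $\mathfrak{sl}_2$ the base ring is a polynomial ring in one variable.

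The most general existence theorem known to us is due to Lopes and Nilsson \cite[Theorem 5.7]{LN}. It says that $R(\sigma,a)$ has simple $R$-free modules of every finite rank if $R$ is a PID, $a$ is a nonzero nonunit, and every nonzero prime ideal has an infinite $\sigma$-orbit. For a PID the last condition means that $R$ is \emph{$\sigma$-simple}, that is, $0$ and $R$ are its only ideals $I$ with $\sigma(I)=I$. Their modules come from the companion matrix of $T^n-a_0$, where $a_0$ is a suitable prime factor of $a$. This construction is unavailable when $a$ is a unit, and it can fail in dimension two.

It is easy to see that $\sigma$-simplicity is necessary over any commutative domain. In this paper we ask whether it is also sufficient. Our main result, Theorem~\ref{T:main}, says that it is, for every $a$ and in every Krull dimension and characteristic, as soon as the fraction field of $R$ is finitely generated and transcendental over the ground field. This covers all infinite-dimensional affine domains and their localizations. In fact there is a single $f\in R$, independent of $n$ and $a$, such that the companion matrix of $(T-1)^n-fT$ defines a simple module for each $n\geq2$.

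We then show that the answer is negative for noetherian domains in general, even if fields are excluded. Theorem~\ref{T:pid} gives a $\sigma$-simple PID for which $R(\sigma,1)$ has no simple $R$-free module of any rank $n\geq2$. Theorem~\ref{T:ufd} gives a $\sigma$-simple regular UFD of dimension two and a prime element $a$ for which rank two does not occur. So, for arbitrary noetherian rings, neither of the two extra hypotheses of \cite{LN} can be dropped.

Passing to the fraction field is the method of Block \cite{Bl81} and Bavula \cite{B92}. To prove irreducibility there, we reduce at a valuation on whose residue field a power of $\sigma$ acts trivially. The construction of this valuation adapts the invariant $p$-adic neighbourhoods used in arithmetic dynamics by Bell, Ghioca and Tucker \cite{BGT} and by Amerik \cite{Am}. The counterexamples are in the spirit of the skew Laurent rings over large fields studied by Cozzens \cite{Co} and Osofsky \cite{Os}, and they use Nagata's way of producing noetherian rings by localization \cite[Appendix A1]{Na}.

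\subsection*{Structure of the paper}
Section~\ref{S:gen} relates simplicity to irreducibility over the fraction field. It also extends the construction of \cite{LN} to arbitrary $\sigma$-simple domains under a comaximality condition. The main theorem is proved in Section~\ref{S:fg} and illustrated in Section~\ref{S:ex}. The two counterexamples occupy Section~\ref{S:noeth}.

\subsection*{Conventions and notation}
The letter $R$ denotes a commutative domain with fraction field $K$, and $0\neq a\in R$. We fix an automorphism $\sigma$ of $R$ and put $\tau=\sigma^{-1}$. Automorphisms act entrywise on vectors and matrices. When $R$ is an algebra over a field $\F$, we assume, as in \cite{LN}, that $\sigma$ is $\F$-linear. Valuations are written additively, and a bar denotes a residue class. The companion matrix $\Comp(\chi)$ of a monic polynomial $\chi$ of degree $n$ sends the standard basis vector $e_i$ to $e_{i+1}$ for $i<n$.

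\section{$R$-free modules over $\sigma$-simple domains}\label{S:gen}

\subsection{Generalities}
The algebra $A=R(\sigma,a)$ is generated by $R$, $x$ and $y$, with relations
\[
xr=\tau(r)x,\qquad yr=\sigma(r)y,\qquad xy=a,\qquad yx=\sigma(a)\qquad(r\in R).
\]
Let $\bigp\in\Mat_n(R)$ satisfy $\det\bigp\neq0$ and $a\bigp^{-1}\in\Mat_n(R)$. Then $V_\bigp=R^n$ is an $A$-module with
\[
x\cdot v=\bigp\tau(v),\qquad y\cdot v=\sigma(a\bigp^{-1})\sigma(v),
\]
and every $A$-module which is $R$-free of rank $n$ is of this form \cite[Section 5.1]{LN}. Note that every $\bigp\in\GL_n(R)$ is allowed, whatever $a$ is. We write
\[
\bigp_i=\tau^i(\bigp),\qquad \bigp^{[k]}=\bigp_0\bigp_1\cdots\bigp_{k-1},
\]
so that $x^k\cdot v=\bigp^{[k]}\tau^k(v)$. The operators $x$ and $y$ extend to semilinear bijections of $K^n$. As $yx=\sigma(a)$, they have the same stable $K$-subspaces.

\begin{defi}
A matrix $\bigp\in\GL_n(K)$ is \emph{irreducible} if $0$ and $K^n$ are the only $K$-subspaces stable under $v\mapsto\bigp\tau(v)$.
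\end{defi}

\begin{lemma}\label{L:power}
Let $R$ be $\sigma$-simple, let $I$ be a nonzero ideal and let $0\neq m\in\Z$. Then $I+\sigma^m(I)+\dots+\sigma^{km}(I)=R$ for some $k\geq0$. In particular, $R$ is $\sigma^m$-simple.
\end{lemma}

\begin{proof}
Put $J=\sum_{k\geq0}\sigma^{km}(I)$. The ideals $\sigma^{-km}(J)$, $k\geq0$, form an ascending chain, and their union $J'$ satisfies $\sigma^m(J')=J'$. The nonzero ideal $\prod_{i=0}^{|m|-1}\sigma^i(J')$ is fixed by $\sigma$, so it equals $R$. Hence $1\in J'$, and therefore $1\in J$.
\end{proof}

\begin{lemma}\label{L:simple}
Let $V=V_\bigp$.
\begin{enumerate}[label=(\alph*)]
\item If $A$ has any simple $R$-free module, then $R$ is $\sigma$-simple.
\item If $V$ is simple, then $\bigp$ is irreducible and $xV+yV=V$.
\item Suppose that $R$ is $\sigma$-simple and $\bigp$ is irreducible. Then each nonzero $x$-stable $R$-submodule of $V$ contains $x^kV$ for large $k$, and likewise for $y$. In particular, if also $\bigp\in\GL_n(R)$, then $V$ is simple already over the subring $R[x]$.
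\end{enumerate}
\end{lemma}

\begin{proof}
If $M\neq0$ is $R$-free and $0\neq I=\sigma(I)\neq R$, then $IM$ is a nonzero proper submodule. This gives (a). For (b), observe that $xV+yV$ is a nonzero submodule, and so is $V\cap W$ for each nonzero stable subspace $W\subseteq K^n$.

Let $W$ be an $x$-stable submodule as in (c). Then $KW=K^n$, so $IV\subseteq W$ for some nonzero ideal $I$. For $0\leq i\leq k$ we get
\[
\tau^i(I)\,x^kV\subseteq\tau^i(I)\,x^iV=x^i(IV)\subseteq W.
\]
Lemma~\ref{L:power} now gives $x^kV\subseteq W$ for large $k$. The argument for $y$ is the same. If $\bigp\in\GL_n(R)$, then $x^kV=V$.
\end{proof}

\subsection{Modules attached to a divisor of $a$}
The next result contains \cite[Theorem 5.7]{LN}, since for a prime element of a PID its hypothesis is the minimality condition used there. Restricting to $x^n$, as we do in the proof, is the idea used in \cite{LN} and \cite{MX}.

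\begin{prop}\label{P:binomial}
Let $R$ be any $\sigma$-simple domain. Let $\p$ be a nonunit divisor of $a$ such that $R\p+R\sigma^k(a)=R$ for all $k\geq1$. Then $V_\bigp$ is simple for $\bigp=\Comp(T^n-\p)$ and every $n\geq1$.
\end{prop}

\begin{proof}
We have $x^n\cdot e_i=\tau^{i-1}(\p)e_i$. Suppose that $Ke_i\simeq Ke_j$ as $K[x^n]$-modules, with $i\neq j$. Then there is $g\in K^\times$ with
\[
\tau^{i-1}(\p)\,g=\tau^{j-1}(\p)\,\tau^n(g).
\]
Choose a valuation $v$ of $K$ which is nonnegative on $R$ and positive on $\tau^{i-1}(\p)$. The translates of $\p$ are pairwise comaximal, so all the others have value zero. Applying $\tau^{kn}$ to the equation, we see that $v(\tau^{(k+1)n}g)\neq v(\tau^{kn}g)$ exactly when $k=0$. Thus $v(\tau^{kn}g)\neq0$ either for all $k\geq1$ or for all $k\leq0$. If $g=r/s$ with $r,s\in R$, then $v(\tau^{kn}(rs))>0$ for all these $k$, contrary to Lemma~\ref{L:power}.

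So the lines $Ke_i$ are pairwise nonisomorphic simple $K[x^n]$-modules, and every stable subspace is a sum of some of them. Since $x$ permutes them cyclically, $\bigp$ is irreducible. Finally, for $V=V_\bigp$ we have
\[
x^kV\supseteq\p\,\tau(\p)\cdots\tau^{k-1}(\p)V,\qquad y^kV\supseteq y^kx^kV=\sigma(a)\cdots\sigma^k(a)V.
\]
The two products are comaximal. Hence $x^kV+y^kV=V$ for all $k$, and Lemma~\ref{L:simple}(c) applies.
\end{proof}

\section{The case where the fraction field is finitely generated}\label{S:fg}

In this section $R$ is an algebra over an arbitrary field $\F$, and $K$ is a finitely generated extension of $\F$ of transcendence degree $d\geq1$. We do not assume that $R$ is noetherian.

\subsection{Periodic points}
We use the following case of a theorem of Hrushovski; see \cite[Theorem 0.1]{Va}. Let $Y$ be an irreducible variety over $\overline{\F}_q$ which is defined over $\F_q$, with Frobenius morphism $\phi$. If $Y'\subseteq Y$ is a dense open subset and $g\colon Y'\to Y$ is dominant, then $g(z)=\phi^e(z)$ for some $z\in Y'(\overline{\F}_q)$ and some $e\geq1$. The deduction of periodic points from this theorem is well known \cite{Fa,Am}. We include the version that we need.

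\begin{lemma}\label{L:periodic}
Let $\Lambda$ be a finitely generated ring or an algebraic extension of a finite field. Let $D\supseteq\Lambda$ be a domain which is finitely generated as a $\Lambda$-algebra, and let $\sigma$ be a $\Lambda$-automorphism of its fraction field. Then every nonempty open subset $X\subseteq\Spec D$ contains a nonempty finite set of maximal ideals whose local rings are permuted by $\sigma$.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ is induced by a $\Lambda$-isomorphism $g\colon U\to U'$ between nonempty open subschemes of $X$. Over a nonempty open subset of $\Spec\Lambda$, the fibres of $X$ are nonempty and those of $U$ and $U'$ are dense in them \cite[IV, 9.5.3]{EGA}. Choose a closed point in this subset and pass to the geometric fibre, which is a scheme over some $\overline{\F}_p$.

The map $g$ permutes the generic points of this fibre. Hence some $g^r$ with $r\geq1$ fixes the generic point of an irreducible component $Y$. The points $z\in Y$ for which $z,g(z),\dots,g^{r-1}(z)$ all lie over $U$ form a dense open subset $Y'$, and $g^r\colon Y'\to Y$ is dominant. Choose $\F_q$ over which these data are defined. By Hrushovski's theorem, $g^r(z)=\phi^e(z)$ for some $z\in Y'(\overline{\F}_p)$. Since $\phi$ preserves $Y'$ and commutes with $g^r$, we get $g^{rj}(z)=\phi^{ej}(z)\in Y'$ for all $j\geq0$. So $z$ is periodic under $g$, and the image of its orbit in $X$ is the required set.
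\end{proof}

\subsection{Periodic valuations}
For a valuation ring $O$ of $K$, possibly $O=K$, let $\kappa$ be its residue field and let $\kappa_0\subseteq\kappa$ be the residue field of $O\cap\F$.

\begin{defi}
We call $O$ \emph{periodic} if $\kappa$ has characteristic $p>0$, $\kappa$ is finitely generated over $\kappa_0$, and for some $N\geq1$ we have $\sigma^N(O)=O$ with $\sigma^N$ acting trivially on $\kappa$. An element $b\in R$ is \emph{bounded} if $\sigma^i(b)\in O$ for all $i\in\Z$. It is \emph{residually invariant} if, in addition, all the $\sigma^i(b)$ have the same residue.
\end{defi}

\begin{prop}\label{P:valuation}
If $R$ is $\sigma$-simple, then there are a periodic valuation ring $O$ and a residually invariant $c\in R$ such that $\bar c$ is transcendental over $\kappa_0$.
\end{prop}

\begin{proof}
It suffices to find a periodic $O$ and a bounded $b\in R$ with $\bar b$ transcendental over $\kappa_0$. Indeed, the coefficients of $\prod_{i=0}^{N-1}(T-\sigma^i(b))$ are then residually invariant. Their residues are not all algebraic over $\kappa_0$, because $\bar b$ is a root of the reduced polynomial.

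Fix $b_1,\dots,b_s\in R$ which generate the field $K$ over $\F$.

\smallskip
\noindent\emph{Case 1: $\F$ is not algebraic over a finite field.}
By Noether normalization, $\F[b_1,\dots,b_s]$ is integral over a polynomial subring $\F[t]=\F[t_1,\dots,t_d]$. For a subring $\Lambda\subseteq\F$ with fraction field $\F_0$, put $D=\Lambda[t,b_1,\dots,b_s]$, and let $K_0$ be the fraction field of $D$. We can choose $\Lambda$ finitely generated and infinite so that
\begin{equation}\label{E:model}
D\text{ is integral over }\Lambda[t],\qquad\sigma(K_0)=K_0,\qquad[K_0:\F_0(t)]=[K:\F(t)].
\end{equation}
Each condition only requires $\Lambda$ to contain finitely many coefficients. For the last one, use the minimal polynomial of $b_i$ over $\F(t,b_1,\dots,b_{i-1})$ for each $i$. After inverting one element we may assume that $\Lambda$ is normal.

By Lemma~\ref{L:periodic}, there is a maximal ideal $\m$ of $D$ such that $S=D_\m$ satisfies $\sigma^m(S)=S$ for some $m\geq1$. The field $D/\m$ is finite, say with $q$ elements. Replacing each $t_j$ by $t_j^q-t_j$ preserves \eqref{E:model}, so we may assume that $t_j\in\m$. Then $\m\cap\Lambda[t]=(\n,t)$, where $\n=\m\cap\Lambda$. The ideal $\n$ is nonzero because $\Lambda$ is infinite.

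Choose a discrete valuation of $\F_0$ dominating $\Lambda_\n$, and extend it to a real-valued valuation $w$ of $\F$. Its residue field $\kappa_0$ has positive characteristic. Fix $0\neq\pi\in\n$ and put $u_j=t_j/\pi\in R$. Extend $w$ to $\F(t)=\F(u)$ by the Gauss rule
\[
w\Big(\sum_\alpha\lambda_\alpha u^\alpha\Big)=\min_\alpha w(\lambda_\alpha).
\]
This valuation has centre $(\n,t)$ on $\Lambda[t]$, and its residue field is the rational function field $\kappa_0(\bar u_1,\dots,\bar u_d)$. Let $\mathcal V$ be the set of its real-valued extensions to $K$ which have centre $\m$ on $D$. This set is finite, since $K/\F(t)$ is finite.

We check that $\mathcal V\neq\varnothing$. Extend $w$ to an algebraic closure $\Omega$ of $K$, and let $\Omega_0\subseteq\Omega$ be the algebraic closure of $\F_0(t)$. In the integral closure of the normal ring $\Lambda[t]$ in $\Omega_0$, all primes over $(\n,t)$ are conjugate \cite[Theorem 9.3]{Ma}. One of them is the centre of $w$, and one of them lies over $\m$. Hence there is an $\F_0(t)$-embedding $\iota\colon K_0\to\Omega_0$ such that $w\circ\iota$ has centre $\m$ on $D$. By \eqref{E:model} we have $K=K_0\otimes_{\F_0(t)}\F(t)$. So $\iota$ extends to an $\F(t)$-embedding $K\to\Omega$, and then $w\circ\iota\in\mathcal V$.

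Choose $r$ such that every member of $\mathcal V$ exceeds $w(\pi)$ on $\m^rS$. The ring $S/\m^rS$ is finite, so some positive power $\rho$ of $\sigma^m$ acts trivially on it. As $\rho(\pi)=\pi$, we obtain
\[
v(\rho(u_j)-u_j)>0\qquad\text{for all }v\in\mathcal V\text{ and all }j.
\]
Thus $\rho(u_j)$ has residue $\bar u_j$, and $v\circ\rho$ again restricts to the Gauss valuation on $\F(u)$. It also dominates $S$. Therefore $\rho$ permutes $\mathcal V$. Fix $v\in\mathcal V$, with valuation ring $O$. A power of $\rho$ fixes $v$ and induces an automorphism of $\kappa$ over $\kappa_0(\bar u)$. This field extension is finite, so a further power $\sigma^N$ acts trivially on $\kappa$. Hence $O$ is periodic.

It remains to find $b$. Put $v_i=v\circ\sigma^i$ for $i\in\Z/N\Z$. Choose a minimal nonempty subset $I\subseteq\Z/N\Z$ such that
\[
\min_{i\in I}v_i(z)=\min_{i\in\Z/N\Z}v_i(z)\qquad\text{for all }z\in R,
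\]
and fix $j\in I$. By minimality there is $0\neq z\in R$ with $v_j(z)<v_i(z)$ for all $i\in I\setminus\{j\}$. The $v_i$ agree on $\F$, and $w(\F^\times)$ has finite index in their value group. Replacing $z$ by a scalar multiple of one of its powers, we may therefore assume that $v_j(z)=0$. For large $l$, both $z^l$ and $z^l\sigma^{-j}(u_1)$ have nonnegative value under each $v_i$ with $i\in I$, so both are bounded. Their images under $\sigma^j$ are bounded units of $O$ whose residues have ratio $\bar u_1$. One of these images has transcendental residue, and we take it as $b$.

\smallskip
\noindent\emph{Case 2: $\F$ is algebraic over a finite field.}
If $d=1$, then $K=\F K_0$, where $K_0$ is a $\sigma$-stable function field in one variable over a finite field. Such a field has finitely many automorphisms, so $\sigma$ has finite order. We take $O=K$ and any $b\in R$ transcendental over $\F$.

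Let $d\geq2$. Apply Lemma~\ref{L:periodic} to the regular locus of $D=\F[b_1,\dots,b_s]\subseteq R$. We get distinct maximal ideals $\m=\m_0,\m_1,\dots,\m_{m-1}$ such that $S=D_\m$ is regular, $\sigma^{-i}(S)=D_{\m_i}$ and $\sigma^m(S)=S$. Let $t_1,\dots,t_d\in\m$ be a regular system of parameters of $S$. Let $v$ be the $\m$-adic order valuation, with valuation ring $O$. It is fixed by $\sigma^m$, and $\kappa$ is the rational function field over $D/\m$ in the residues of $t_2/t_1,\dots,t_d/t_1$. Every invertible matrix over $\F$ has finite order. So a power of $\sigma^m$ acts trivially on the finite-dimensional space $S/\m^2S$, and hence on $\kappa$. Thus $O$ is periodic.

There is $g\in R$ with $v(g)=-l<0$. Otherwise $\{r\in R\mid v(r)>0\}$ would be a nonzero proper ideal fixed by $\sigma^m$, contrary to Lemma~\ref{L:power}. The elements $gt_1^l$ and $gt_2^l$ have value zero, and the ratio of their residues is transcendental over $\F$. So one of them, say $g'$, has transcendental residue. Choose $z\in D$ with $z\equiv1\pmod\m$ and $z\in\m_i$ for $0<i<m$. Since $v\circ\sigma^i$ is the order valuation at $\m_i$, the element $b=z^kg'$ is bounded for large $k$. It has the same residue as $g'$.
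\end{proof}

\subsection{Construction of simple modules of every rank}
For $f\in R$ and $n\geq2$, put
\[
\mathsf C_n(f)=\Comp\big((T-1)^n-fT\big).
\]
This matrix has determinant $1$, so it defines an $A$-module for every $a$.

\begin{lemma}\label{L:eisenstein}
Let $O$ be periodic and let $f\in R$ be residually invariant. Suppose that $\bar f$ is a uniformizer for a discrete valuation on a subfield $E$ which is separably closed in $\kappa$. Let $\bigp=\mathsf C_n(f)$ with $n\geq2$. Then, for every $m\geq1$:
\begin{enumerate}[label=(\alph*)]
\item the characteristic polynomial of $\bar\bigp^m$ is irreducible over $\kappa$;
\item $0$ and $K^n$ are the only $K$-subspaces of $K^n$ stable under $x^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi=(T-1)^n-\bar fT$. Then $\chi(1+U)=U^n-\bar fU-\bar f$ is an Eisenstein polynomial with nonzero derivative. So $\chi$ is irreducible and separable over $E$. Its roots $\lambda_1,\dots,\lambda_n$ are all congruent to $1$ for any extension of the valuation.

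If $\lambda_i^m=\lambda_j^m$, then $\lambda_i/\lambda_j-1$ is algebraic over $\F_p$ and has positive value, so it is zero. Hence the $\lambda_i^m$ are distinct, and they are conjugate over $E$. Thus $\prod_i(T-\lambda_i^m)$ is irreducible and separable over $E$. The coefficients of any monic factor over $\kappa$ are separable algebraic over $E$, so they lie in $E$. This proves (a).

Let $W\subseteq K^n$ be stable under $x^m$. The $O$-module $O^n/(W\cap O^n)$ is finitely generated and torsion-free, hence free. Therefore the image $\overline W$ of $W\cap O^n$ in $\kappa^n$ has dimension $\dim_KW$. Each $\bigp_i$ has entries in $O$ and reduces to $\bar\bigp$, and $\tau^N$ acts trivially on $\kappa$. So $x^{mN}$ preserves $O^n$ and induces the $\kappa$-linear map $\bar\bigp^{mN}$ on $\kappa^n$. This map preserves $\overline W$, and (a) gives $\dim_KW\in\{0,n\}$.
\end{proof}

We can now prove the main result of the paper.

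\begin{thm}\label{T:main}
Let $R$ be a commutative domain over a field $\F$ whose fraction field is finitely generated and transcendental over $\F$. Let $\sigma$ be an $\F$-algebra automorphism of $R$ and let $0\neq a\in R$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $R$ is $\sigma$-simple;
\item $R(\sigma,a)$ has a simple $R$-free module;
\item $R(\sigma,a)$ has a simple $R$-free module of rank $n$ for every $n\geq1$.
\end{enumerate}
When they hold, there are $c\in R$, a prime $p$ and an integer $s_0$, all depending only on $(R,\sigma)$, with the following property. For each $n\geq2$, the modules
\[
V_{\mathsf C_n(f_s)},\qquad f_s=c^{p^s}-c,\qquad s\geq s_0,
\]
are simple and pairwise nonisomorphic, and they remain simple over $R[x^m]$ for every $m\geq1$.
\end{thm}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{L:simple}(a). Assume (i). The matrix $(1)$ gives a simple module of rank one, by Lemma~\ref{L:simple}(c).

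Take $O$ and $c$ from Proposition~\ref{P:valuation}. Let $p$ be the characteristic of $\kappa$, put $\gamma=\bar c$, and let $E$ be the separable closure of $\kappa_0(\gamma)$ in $\kappa$. Since $\kappa/\kappa_0$ is finitely generated, $E/\kappa_0(\gamma)$ is a finite separable extension. So only finitely many primes of $\kappa_0[\gamma]$ ramify in $E$.

The element $f_s$ is residually invariant, and $\bar f_s=\gamma^{p^s}-\gamma$ is a squarefree polynomial of degree $p^s$ in $\gamma$. For all large $s$ it therefore has a prime factor which is unramified in $E$, and it is a uniformizer at any place of $E$ above that factor. Lemma~\ref{L:eisenstein} thus applies to $\bigp=\mathsf C_n(f_s)$ for all $n\geq2$. By Lemma~\ref{L:power} and by Lemma~\ref{L:simple}(c), used with $\sigma^m$ and $\bigp^{[m]}$, the module $V_\bigp$ is simple over $R[x^m]$. In particular it is simple over $A$, which proves (iii).

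Finally, let $\bigp'=\mathsf C_n(f_{s'})$ and suppose that $V_\bigp\simeq V_{\bigp'}$. Then $G\bigp^{[N]}=\bigp'^{[N]}\tau^N(G)$ for some $G\in\GL_n(R)$. Write $G=zG'$, where $z\in K^\times$ and $G'\in\Mat_n(O)$ has nonzero reduction. We get
\[
G'\bigp^{[N]}=\varepsilon\,\bigp'^{[N]}\tau^N(G'),\qquad\varepsilon=\tau^N(z)/z.
\]
Both matrix products have entries in $O$ and nonzero reduction, so $\varepsilon\in O^\times$. Hence $\bar G'\bar\bigp^N=\bar\varepsilon\,\bar\bigp'^N\bar G'$. The kernel of $\bar G'$ is stable under $\bar\bigp^N$, so it is zero by Lemma~\ref{L:eisenstein}(a). Taking determinants gives $\bar\varepsilon^{\,n}=1$. Thus $\bar\bigp^{Nn}$ and $\bar\bigp'^{Nn}$ have the same eigenvalues.

Fix an absolute value on the algebraic closure of $\F_p(\gamma)$ with $|\gamma|>1$. The Newton polygon shows that the smallest root of $(T-1)^n-\bar f_sT$ has absolute value $|\gamma|^{-p^s}$. Therefore $s=s'$.
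\end{proof}

\begin{rmk}
Transcendence cannot be omitted: if $R=\F$ is algebraically closed, then only rank one occurs. If $R$ is affine, then Hrushovski's theorem is not needed. In that case the ring $D$ in Proposition~\ref{P:valuation} can be chosen with $\sigma(D)=D$, and all its maximal ideals then have finite orbits.
\end{rmk}

\section{Examples}\label{S:ex}

\subsection{A two-dimensional torus}
Let $R=\CC[z_1^{\pm1},z_2^{\pm1}]$, with $\sigma(z_1)=3z_1$ and $\sigma(z_2)=5z_2$. Distinct monomials are eigenvectors with distinct eigenvalues, so $R$ is $\sigma$-simple. Take the prime element $a=1+z_1+z_2$. For $\bigp=\Comp(T^n-a)$ with $n\geq2$, the first coordinate of every element of $xV_\bigp+yV_\bigp$ lies in $Ra+R\sigma(a)$. This ideal is proper, as both generators vanish at $(-2,1)$. So the construction of \cite{LN} does not give a simple module.

Now extend the $2$-adic valuation to $\CC$, and then to $K$ by the Gauss rule in $z_1,z_2$. The automorphism $\sigma$ fixes this valuation and acts trivially on $\kappa=\kappa_0(\bar z_1,\bar z_2)$. Lemma~\ref{L:eisenstein} applies with $f=z_1$ and $E=\kappa$. Hence $V_{\mathsf C_n(z_1)}$ is simple for every $n\geq2$ and every nonzero $a\in R$.

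\subsection{Function fields}
A field is always $\sigma$-simple, so we may take $R=K$ in Theorem~\ref{T:main}. Thus, for any birational automorphism of a positive-dimensional variety over any field, there is a rational function $f$ such that $(x-1)^n-fx$ is irreducible in the skew polynomial ring $K[x;\tau]$ for all $n\geq2$.

\section{The case where $R$ is noetherian}\label{S:noeth}

Both counterexamples are obtained by adjoining solutions of difference equations. Given $\bigp\in\GL_n(K)$, let $Y$ be a column of $n$ indeterminates. We extend $\tau$ to an automorphism of $K[Y]$ by
\begin{equation}\label{E:adjoin}
\tau(Y)=\bigp^{-1}Y,\qquad\text{so that}\qquad Y=\bigp^{[k]}\tau^k(Y)\quad\text{and}\quad\sigma(Y)=\sigma(\bigp)Y.
\end{equation}
The vector $Y$ spans a stable line. So, if $n\geq2$, then $\bigp$ is reducible over $K(Y)$ and over any further extension. All inclusions of rings below are compatible with $\sigma$.

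\subsection{A PID with $a$ a unit}

\begin{thm}\label{T:pid}
There is a $\sigma$-simple PID $R$ over $\CC$, which is not a field, such that $R(\sigma,1)$ has no simple $R$-free module of any finite rank $n\geq2$.
\end{thm}

\begin{proof}
Start from $\CC[h]$ with $\sigma(h)=h-1$. Consider the class of domains $R\supseteq\CC[h]$ in which $h$ is not a unit and every element is an associate of an element of $\CC[h]$. Each ideal of such a ring is generated by its intersection with $\CC[h]$. So $R$ is a $\sigma$-simple PID and is not a field. The class is closed under unions of chains.

Let $R$ be in the class and let $\bigp\in\GL_n(R)$. The automorphism \eqref{E:adjoin} preserves $R[Y]$ and its set of primitive polynomials. By Gauss's lemma, the localization of $R[Y]$ at this set is again in the class.

Well-order the invertible matrices over $R$ and perform this extension for each in turn, taking unions at limit ordinals. Repeat the whole process countably many times and take the union. Over the resulting ring, every invertible matrix of size $n\geq2$ is reducible, because it is defined and invertible at some earlier round. For $a=1$, only invertible matrices define modules $V_\bigp$. The claim follows from Lemma~\ref{L:simple}(b).
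\end{proof}

\subsection{A regular UFD with $a$ prime}
When $a$ is not a unit we must also treat matrices which are not invertible over $R$, and it is harder to keep the ring noetherian. Let $B=\CC[a_i\mid i\in\Z]$ be a polynomial ring, with $\tau(a_i)=a_{i+1}$, and put $a=a_0$.

\begin{defi}
A domain $R\supseteq B$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item The element $a$ is prime, and the maximal ideals of $R$ are exactly the ideals $\m_i=Ra_i+Ra_{i+1}$. Moreover $\m_i\cap B=Ba_i+Ba_{i+1}$, and $S_i=R_{\m_i}$ is a regular local ring of dimension two.
\item Each nonzero element of $R$ lies in only finitely many $\m_i$.
\item Each finite subset of $K$ lies in a subfield $F$ with $\sigma(F)\subseteq F\subseteq S_j$ for some $j$.
\item If $\delta\in S_j^\times$ is a square modulo $\m_j$ and $\tau(\delta)/\delta$ is a square in $K$, then $\delta$ is a square in $K$.
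\end{enumerate}
\end{defi}

We write $\kappa_i=R/\m_i$ from now on. A field $F$ as in (A3) lies in $S_i$ for all $i\geq j$, because $F\subseteq\tau(F)\subseteq S_{j+1}$. We shall also use the following observation.

\begin{itemize}
\item[$(*)$] Let $D$ be a domain over $\CC$, and let $\n_i$, $i\in\Z$, be pairwise incomparable primes such that each nonzero element lies in only finitely many of them. Then the maximal ideals of the localization of $D$ at $D\setminus\bigcup_i\n_i$ are the extensions of the $\n_i$.
\end{itemize}
Indeed, an ideal contained in no $\n_i$ has a finite subset contained in no $\n_i$. A finite-dimensional complex vector space is not a countable union of proper subspaces, so some linear combination of that subset lies outside $\bigcup_i\n_i$.

\begin{lemma}\label{L:admissible}
Admissible rings exist, and the union of a chain of admissible rings is admissible. Every admissible ring is a $\sigma$-simple regular noetherian UFD of dimension two.
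\end{lemma}

\begin{proof}
Apply $(*)$ to $B$ and the primes $Ba_i+Ba_{i+1}$. The localization satisfies (A1) and (A2), and it satisfies (A3) with $F=\CC(a_i\mid i<j)$. In (A4) we may multiply $\delta$ by a square to get a squarefree polynomial. That polynomial is proportional to its shift, so it is constant, and hence a square.

Now consider a chain of admissible rings. By maximality, the ideal $\m_i$ of a larger ring contracts to the ideal $\m_i$ of a smaller one. So (A2)--(A4) and the primality of $a$ pass to the union, and $(*)$ identifies its maximal ideals. The maps between the local rings at $\m_i$ are flat, since $a_i,a_{i+1}$ is a regular system of parameters in each \cite[Theorem 23.1]{Ma}. A direct limit of noetherian local rings is noetherian if the transition maps are flat and each maximal ideal generates the later ones \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}. The limit has the chain of primes $0\subsetneq(a_i)\subsetneq(a_i,a_{i+1})$, so it is regular of dimension two.

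Let $R$ be admissible. It is locally noetherian and satisfies (A2), so it is noetherian \cite[Appendix A1]{Na}. It is $\sigma$-simple by (A2), since $\tau(\m_i)=\m_{i+1}$. A prime $\mathfrak q$ of height one is locally principal. Some $\CC$-linear combination of its generators lies in no $\m_i\mathfrak q$, and this element generates $\mathfrak q$. Hence $R$ is a UFD.
\end{proof}

Let $R$ be admissible. We call $\bigp\in\Mat_2(R)$ \emph{mixed} if
\[
\det\bigp\in aR^\times\qquad\text{and}\qquad\bigp_0\bigp_1\not\equiv0\pmod{\m_0}.
\]
For such a matrix, $\bigp_i$ is invertible over $S_j$ unless $i\in\{j,j+1\}$. So, for $0\leq j\leq k-2$, the reduction of $\bigp^{[k]}$ modulo $\m_j$ has rank one. Its image is a line $\ell_j\subseteq\kappa_j^2$ which does not depend on $k$, and $\ell_{j+1}=\bigp\tau(\ell_j)$. The key point is that these lines eventually become generic.

\begin{lemma}\label{L:generic}
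Let $\bigp$ be mixed and irreducible. Let $F$ be a field containing the entries of $\bigp$, with $\sigma(F)\subseteq F\subseteq S_{j_0}$ and $j_0\geq0$. Then there is $j\geq j_0$ such that no nonzero polynomial in $F[Y_1,Y_2]$ vanishes on $\ell_j$.
\end{lemma}

\begin{proof}
Since $S_{j_0}$ is normal, we may replace $F$ by its algebraic closure in $K$. Suppose that the claim fails. For each $j\geq j_0$, the ideal of $\ell_j$ in $F[Y]$ is then generated by an irreducible binary form $G_j$. This form stays irreducible over $K$.

Extend $\tau$ to $K[Y]$ by \eqref{E:adjoin}, and write $\sim$ for equality up to a factor in $K^\times$. The irreducible form $\sigma(G_{j+1})$ lies in $F[Y]$. It vanishes on $\ell_j$ because $\ell_{j+1}=\bigp\tau(\ell_j)$. Hence
\begin{equation}\label{E:shift}
\tau(G_j)\sim G_{j+1}\qquad(j\geq j_0).
\end{equation}

Let $H$ be a squarefree product of some of the $G_j$, of degree $e\geq2$. By \eqref{E:shift}, for each $k\geq0$ there is a squarefree form $H_k\in F[Y]$ with $\tau^k(H)\sim H_k$. This means that
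\[
H_k(\bigp^{[k]}Y)\sim H^{(k)}(Y),
\]
where $H^{(k)}$ is obtained by applying $\tau^k$ to the coefficients of $H$ only.

Fix $i>j_0$ and let $O=R_{(a_i)}$. This is a discrete valuation ring containing $S_i$, and hence $F$. The discriminant of $H_k$ lies in $F^\times$, so $H_k$ has squarefree reduction modulo $a_i$. Take $k\geq i+2$ large. By (A2), the nonzero coefficients and the discriminant of $H^{(k)}$ are then units of $O$. So the primitive part of $H_k(\bigp^{[k]}Y)$ also has squarefree reduction.

The determinant of $\bigp^{[k]}$ is a uniformizer of $O$. Thus $\bigp^{[k]}=U\,\mathrm{diag}(1,a_i)\,U'$ with $U,U'\in\GL_2(O)$. Write $H_k(UY)=\sum_sh_sY_1^{e-s}Y_2^s$. Its reduction is squarefree, so $h_0$ or $h_1$ is a unit. Up to the change of variables $U'$, the form $H_k(\bigp^{[k]}Y)$ is
\[
h_0Y_1^e+a_ih_1Y_1^{e-1}Y_2+a_i^2h_2Y_1^{e-2}Y_2^2+\cdots.
\]
If $h_0$ were a unit, its reduction would be $\bar h_0Y_1^e$, which is not squarefree. So $a_i\mid h_0$ and $h_1$ is a unit. After division by $a_i$, the reduction is nonzero and divisible by $Y_1^{e-1}$. We conclude that
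\begin{equation}\label{E:two}
e=2\qquad\text{and}\qquad H_k(\bigp^{[k]}Y)\equiv0\pmod{a_iO}.
\end{equation}

It follows that the $G_j$, taken up to $\sim$, have total degree at most two. Let $H$ now be their product. By \eqref{E:shift} we have $\tau(H)\sim H$. No linear form $G$ satisfies $\tau(G)\sim G$, because its kernel would be a stable line. So $H$ has degree two, and \eqref{E:two} holds with $H_k=H$.

Suppose that $H$ is a product of two linear forms among the $G_j$. Then one of them, say $G$, satisfies $G(\bigp^{[k]}Y)\equiv0\pmod{a_iO}$. The prime $Ra_i$ lies in both $\m_{i-1}$ and $\m_i$, so $G$ vanishes on both $\ell_{i-1}$ and $\ell_i$. Thus $G_{i-1}\sim G\sim G_i$, and \eqref{E:shift} gives $\tau(G)\sim G$, which is impossible.

Therefore $H\sim G_i$ is an irreducible quadratic form. Its discriminant $\delta\in F^\times$ is a square modulo $\m_i$, since $H$ vanishes on $\ell_i$. Also $\tau(\delta)/\delta$ is a square in $K$, since $\tau(H)\sim H$. By (A4), $\delta$ is a square in $K$. This contradicts the irreducibility of $H$.
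\end{proof}

\begin{lemma}\label{L:extend}
Let $R$ be admissible and let $\bigp\in\Mat_2(R)$ be invertible or mixed. Then $\bigp$ is reducible over the fraction field of some admissible ring $R'\supseteq R$.
\end{lemma}

\begin{proof}
We may assume that $\bigp$ is irreducible. With $\tau$ extended as in \eqref{E:adjoin}, form the ascending union
\[
D=\bigcup_{k\geq0}R[\tau^k(Y)]\subseteq K[Y].
\]
Then $\tau(D)=D$. The ideals $aD$ and $\n_j=\m_jD$ are prime, because the quotients are direct limits of polynomial rings over domains. Also $\n_j\cap R=\m_j$.

Put $Z=\tau^k(Y)$ with $k=\max(0,j+2)$. Then $S_jD=S_j[Z]$. So $S_j'=D_{\n_j}$ is the localization of $S_j[Z]$ at $\m_jS_j[Z]$. It is regular of dimension two, with residue field $\kappa_j(Z)$. For $j\leq-2$ we have $Z=Y$.

A finite subset of $K(Y)$ lies in $F(Y)$, for some $F$ as in (A3) which contains the entries of $\bigp$. By \eqref{E:adjoin}, $\sigma(F(Y))\subseteq F(Y)$. If $\bigp$ is mixed, choose $j$ by Lemma~\ref{L:generic}. If $\bigp$ is invertible, choose any $j$ with $F\subseteq S_j$. In either case, each nonzero $g(Y)=g(\bigp^{[k]}Z)$ in $F[Y]$ has nonzero image in $\kappa_j[Z]$. Hence $F(Y)\subseteq S_j'$.

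In particular, a nonzero element of $K[Y]$ is a unit in $S_j'$ for all $j\gg0$. It is also a unit in $S_j'$ for all $j\ll0$, by (A2) applied to its coefficients. So $(*)$ applies, and the localization $R'$ of $D$ at $D\setminus\bigcup_j\n_j$ satisfies (A1)--(A3).

Let $\delta\in(S_j')^\times$ satisfy the hypotheses of (A4) for $R'$. Choose a squarefree $\delta'\in K[Y]$ which differs from $\delta$ by a square factor, and let $l\ll0$. Then $\delta'/\tau^{l-j}(\delta)$ is a unit of the normal ring $S_l'$ and a square in $K(Y)$, so it is the square of a unit. Hence the reduction of $\delta'$ is a square in $\kappa_l(Y)$, and therefore in $\kappa_l[Y]$.

Suppose that some variable occurs in $\delta'$. The leading coefficient and the discriminant of $\delta'$ in that variable are nonzero. By (A2) they stay nonzero modulo $\m_l$ for $l\ll0$, so the reduction cannot be a square. Thus $\delta'\in K$. It is a square in $\kappa_l$, and $\tau(\delta')/\delta'$ is a square in $K(Y)$, hence in $K$. By (A4) for $R$, $\delta'$ is a square, and so is $\delta$. Therefore $R'$ is admissible, and $Y$ spans a stable line over its fraction field.
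\end{proof}

\begin{thm}\label{T:ufd}
There are a $\sigma$-simple regular noetherian UFD $R$ of dimension two over $\CC$ and a prime element $a\in R$ such that $R(\sigma,a)$ has no simple $R$-free module of rank two.
\end{thm}

\begin{proof}
A mixed matrix stays mixed over any admissible extension. A matrix which is mixed over the union of a chain is mixed over some member of the chain. So we can iterate Lemma~\ref{L:extend} as in the proof of Theorem~\ref{T:pid}, using Lemma~\ref{L:admissible} at limit stages. We obtain an admissible ring $R$ over which all invertible and all mixed $2\times2$ matrices are reducible.

Suppose that $V=V_\bigp$ is simple of rank two. Then $\bigp$ is irreducible, by Lemma~\ref{L:simple}(b). Since $\det\bigp\cdot\det(a\bigp^{-1})=a^2$, the determinant of $\bigp$ is an associate of $1$, $a$ or $a^2$. In the first and last cases, $\bigp$ or $a^{-1}\bigp$ lies in $\GL_2(R)$, so $\bigp$ is reducible. Hence $\det\bigp\in aR^\times$.

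Apply $\tau$ to the equality $xV+yV=V$ and then multiply by $\bigp_0$. This gives
\[
\bigp_0\bigp_1R^2+aR^2=\bigp_0R^2.
\]
Since $\det\bigp\notin\m_0^2$, we have $\bigp_0\not\equiv0\pmod{\m_0}$. It follows that $\bigp_0\bigp_1\not\equiv0\pmod{\m_0}$. So $\bigp$ is mixed and therefore reducible, a contradiction.
\end{proof}

\begin{rmk}
In this example $Ra+R\sigma^k(a)=R$ for all $k\geq2$. So the hypothesis of Proposition~\ref{P:binomial}, with $\p=a$, fails only for $k=1$. Our argument excludes rank two only, and we have not determined which higher ranks occur for this ring.
\end{rmk}

\end{document}
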